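# The Global Painlevé Property in Superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** A method is given for deciding whether every local holomorphic solution of a supersymmetric evolution equation continues meromorphically to the whole complex $x$-plane. It is applied to the $N=1,2,3$ and $4$ families of supersymmetric KdV equations, and in each family the equations with this property are determined completely.

## 1 Introduction

The Painlevé test [1, 2] asks whether an equation has enough formal Laurent series solutions about a movable singularity manifold. The property it is meant to detect is much stronger: every solution should remain meromorphic, however far it is continued. Domrin [3] proved this for KdV and other soliton equations, by showing that each local holomorphic solution extends meromorphically to all complex $x$. Shumkin [4] extended the result to matrix equations.

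For supersymmetric equations only the formal test seems to have been studied. Mathieu [5] applied it in components. Constandache [6], addressing a question raised in [7], carried it out in superspace by treating a superfield and its covariant derivative as independent. For the $N=1$ family

$$\Phi_t=\Phi_{xxx}+(6-c)(D\Phi)\Phi_x+c\,\Phi\,D\Phi_x,\qquad D=\partial_\theta+\theta\partial,\tag{1}$$

the test selects $c=0$ and $c=3$. Bourque and Mathieu [8] examined the $O(2)$-invariant $N=2$ extensions of KdV. After rescaling, these are

$$V_t=V_{xxx}+c\,V\,\Gamma V_x+(6-c)V_x\,\Gamma V+\tfrac{\alpha-1}{2}\,\Gamma(V^2)_x+\beta V^2V_x,\tag{2}$$

where $V$ is an even superfield, $D^2=\bar D^2=0$, $\{D,\bar D\}=\partial$ and $\Gamma=[D,\bar D]$. They found that four equations pass the test.

These analyses prescribe the leading orders and set aside negative resonances other than $-1$. As a result, infinitely many values of $c$ are not examined in [6], and twelve classes of branches are left undecided in [8]. In [8] the test is also reported to fail on one branch of an equation known to be integrable. We know of no Painlevé analysis of the $N=3$ equations of [9] or the $N=4$ equations of [10, 11].

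In this paper we decide the property itself, with no assumption on the singularities. We say that an equation has the *global Painlevé property* if all its local holomorphic solutions extend meromorphically to all complex $x$.

**Theorem.** *The global Painlevé property holds*

1. *for the $N=1$ equation (1) if and only if $c=0$ or $c=3$;*
2. *for the $N=2$ equation (2) if and only if $(c,\alpha,\beta)$ is $(3,-2,-6)$, $(3,1,3)$, $(3,4,12)$ or $(0,1,0)$;*
3. *for no member of the $N=3$ Hamiltonian family (20);*
4. *for the $N=4$ system (8)–(9) if and only if its symmetry breaking tensor $M$ is diagonalizable with eigenvalues $4,-2,-2$.*

Section 2 describes the method. We apply it first to $N=4$, in section 3, because that system contains several of the others. Sections 4, 5 and 6 treat $N=1$, $2$ and $3$, and section 7 is a short conclusion.

## 2 The Painlevé Property in Superspace

Let $\Lambda$ be any finitely generated complex Grassmann algebra. A *local solution* has $\Lambda$-valued components of the proper parity, holomorphic on a bidisc $\Omega=\{|x-x_0|<R\}\times\Delta$. The global Painlevé property requires every local solution, for every $\Lambda$, to extend meromorphically to $\mathbb C\times\Delta$.

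In the spirit of [6], we may adjoin the odd coordinates to $\Lambda$ and regard a superfield and its covariant derivatives as $\Lambda$-valued functions. An even meromorphic function whose numerical part is not identically zero has a meromorphic inverse, given by a finite geometric series.

Our tool for proving the property is a variant of the theorems of [3, 4]. The strategy of its proof, a growth estimate followed by a Fredholm problem, is Domrin's. We give the proof because we need this particular block form. Take $x_0=0$.

**Proposition.** *Let $\Pi=\mathrm{diag}(1_m,0_n)$ and*

$$X=\lambda\Pi+Q,\qquad T=\lambda^3\Pi+\lambda^2T^{(1)}+\lambda T^{(2)}+T^{(3)},\tag{3}$$

*where $Q$ and $T^{(i)}$ are matrices over $\Lambda$, holomorphic on $\Omega$. Suppose that $X_t-T_x+[X,T]=0$. Define $g_1,g_2$ by $\partial_xg_i=Q_{ii}g_i$, $g_i|_{x=0}=1$. Then*

$$q=g_1^{-1}Q_{12}\,g_2,\qquad r=g_2^{-1}Q_{21}\,g_1,\qquad \int_0^xqr\,dx\tag{4}$$

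*extend meromorphically to $\mathbb C\times\Delta$.*

*Proof.* Replacing each entry by the matrix of left multiplication on $\Lambda$, we may assume $\Lambda=\mathbb C$. The gauge transformation $\mathrm{diag}(g_1,g_2)$ preserves the form of $T$ and makes $Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix}$. Let $T_{ij}$ be the blocks of $T-\lambda^3\Pi$.

*(a) A formal series.* The Riccati equation $\omega_x=\lambda\omega+q-\omega r\omega$ has a unique formal solution $\omega=\sum_{n\ge1}\omega_n\lambda^{-n}$. Put

$$E=\omega_t-\lambda^3\omega-T_{11}\omega-T_{12}+\omega T_{21}\omega+\omega T_{22}.$$

After the gauge transformation $\begin{pmatrix}1&\omega\\0&1\end{pmatrix}$, the upper right block of the zero curvature condition reads $E_x=(\lambda-\omega r)E-Er\omega$. Comparing the highest powers of $\lambda$ gives $E=0$.

*(b) Its growth.* Set $x=0$. The equation $E=0$ expresses $\omega_n$ as $\partial_t\omega_{n-3}$ plus terms of three kinds: a given term if $n\le3$, terms linear in $\omega_{n-i}$, and terms bilinear in $\omega_j,\omega_l$ with $j+l=n-i$. Here $i=1,2,3$.

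Take a closed disc in $\Delta$ of radius at most $1$. Let $d(t)$ be the distance to its boundary and put $m_n=\sup d^n|\omega_n|/\sqrt{n!}$. For $n\geq4$, Cauchy's inequality gives

$$d^n|\partial_t\omega_{n-3}|\le e\,n\sqrt{(n-3)!}\;m_{n-3}\le e\sqrt{n!}\;m_{n-3}.$$

Since $j!\,l!\le n!$, the $m_n$ are majorized, for some constant $C$, by the Taylor coefficients of the analytic solution of $m=C(z+z^2+z^3)(1+m+m^2)$, $m(0)=0$. So they grow at most geometrically, and

$$F(y,t)=\sum_{n\ge0}\omega_{n+1}(0,t)\,\frac{y^n}{n!}$$

is holomorphic on $\mathbb C\times\Delta$.

Interchanging the blocks and replacing $(X,T,\lambda)$ by $(X-\lambda,T-\lambda^3,-\lambda)$ preserves the hypotheses and exchanges $q$ with $r$. This gives a second function $\tilde F$, also holomorphic on $\mathbb C\times\Delta$.

*(c) Integral equations.* Restrict $t$ to a small disc and suppress it. Let $\mathcal D=\partial_x+\Pi\partial_y-Q$. For a matrix $K(x,y)$ with block rows $K_1,K_2$, the equation $\mathcal DK=0$ is equivalent to

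$$\begin{aligned}K_1(x,y)&=K_1(x-y,0)+\int_0^yq(x-y+s)K_2(x-y+s,s)\,ds,\\ K_2(x,y)&=K_2(y,y)+\int_y^xr(s)K_1(s,y)\,ds.\end{aligned}\tag{5}$$

On $|y|+|x-y|<\delta$, with $\delta$ small, this is a contraction. Hence $K_1(x,0)$ and $K_2(x,x)$ determine a unique holomorphic solution. Choose $K_1(x,0)=(0,q(x))$ and $K_2(x,x)=(r(x),0)$. Let $K^1,K^2$ be the block columns of $K$, and $e_1,e_2$ those of the identity.

Define $\hat F$ near $0$ by the Volterra equation

$$\hat F(x)+q(x)+\int_0^xK_{11}(x,s)\hat F(s)\,ds=0,$$

and put

$$\begin{aligned}Z&=e_1\hat F(x-y)+\int_0^xK^1(x,s)\hat F(s-y)\,ds,\\ H&=e_1\hat F(x-y)+K^2(x,y)+\int_y^xK^1(x,s)\hat F(s-y)\,ds.\end{aligned}$$

One integration by parts, using $K_{11}(x,0)=0$ and $K_{21}(x,x)=r$, gives $\mathcal DZ=\mathcal DH=0$.

Since $\Pi Z(x,0)=-Qe_2$, the formal series $\Psi=e_2+\sum_{n\ge0}\lambda^{-n-1}(-\partial_y)^nZ(x,0)$ satisfies $\Psi_x=X\Psi$. Thus $\Psi_1\Psi_2^{-1}$ solves the Riccati equation and equals $\omega$. At $x=0$ this says that $\hat F=F$.

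Next, $H_1(x,0)=0$ and $H_2(x,x)=0$, so $H=0$ by uniqueness. This identity and its image under the symmetry of (b), which sends $y$ to $x-y$, are

$$K^2(x,y)+\int_y^xK^1(x,s)F(s-y)\,ds=-e_1F(x-y),\tag{6}$$

$$K^1(x,y)+\int_0^yK^2(x,s)\tilde F(y-s)\,ds=-e_2\tilde F(y).\tag{7}$$

*(d) Continuation.* Put $y=x\eta$ with $0\le\eta\le1$. Then (6)–(7) is a Fredholm system of the second kind for $K(x,x\eta)$. Its kernel and right side are holomorphic in $(x,t)\in\mathbb C\times\Delta$ and locally uniformly bounded, and the kernel vanishes at $x=0$.

By Hadamard's inequality, Fredholm's determinant and first minor are holomorphic on $\mathbb C\times\Delta$. The determinant equals $1$ at $x=0$. So $K(x,x\eta)$ extends meromorphically for each $\eta$. Finally $q=K_{12}(x,0)$, $r=K_{21}(x,x)$ and, by (5), $\int_0^xqr\,dx=K_{11}(x,x)$. ∎

To disprove the property we perturb solutions with a pole, as in the perturbative test of [12]. Over a Grassmann algebra this produces exact solutions. Indeed, multiply the perturbation by a constant $\varepsilon$ with $\varepsilon^2=0$: a generator for an odd field, or a product of two generators for an even one. The linearized equation is then exact.

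**Lemma.** *Suppose that, on linearizing about a stationary solution, one component obeys a closed equation $f_t=\mathcal Lf$ with $\mathcal Lx^s=p(s)x^{s-3}$ and $p$ a monic cubic. If the global Painlevé property holds, the roots of $p$ are distinct integers and no two differ by $3$.*

*Proof.* Otherwise, for a suitable root $s$, one of

$$x^s,\qquad x^s\log x,\qquad t\,x^s+\frac{x^{s+3}\log x}{p'(s+3)}$$

is a solution that is holomorphic near $x=1$ and branched at $x=0$. The other components can be taken polynomial in $t$, with coefficients found from linear ordinary differential equations near $x=1$. ∎

Each family is now treated in three steps.

**Step 1.** Exclude parameter values by constructing branched solutions.

**Step 2.** For the remaining values, bring a linear problem to the form (3).

**Step 3.** Express the fields through the meromorphic quantities (4).

## 3 Application to $N=4$ susy-KdV

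The fields are an even scalar $u$, an even traceless $2\times2$ matrix $W$, an odd column $\nu$ and an odd row $\mu$. Write $\langle Y,Z\rangle=\frac12\mathrm{tr}\,YZ$, and let a subscript $0$ denote the traceless part. The matrix $W^2=\langle W,W\rangle$ is scalar.

Let $G=(h,S,\kappa,\rho)$ be a quadruple of the same type as $(u,W,\nu,\mu)$. The Hamiltonian operator $\mathcal H$ of the small $N=4$ superconformal algebra assigns to $G$ the flow

$$\begin{aligned}
W_t&=(hW+S)_x+[S,W]+(\kappa\mu-\nu\rho)_0,\\
u_t&=\tfrac12h_{xxx}+2h_xu+hu_x+2\langle W,S_x\rangle-\tfrac12(\mu\kappa+\rho\nu)_x-\rho_x\nu-\mu\kappa_x,\\
\nu_t&=h\nu_x+\tfrac32h_x\nu+S\nu-\kappa_{xx}+2W\kappa_x+W_x\kappa-u\kappa,\\
\mu_t&=h\mu_x+\tfrac32h_x\mu-\mu S+\rho_{xx}+2\rho_xW+\rho W_x+u\rho.
\end{aligned}\tag{8}$$

In components and in our normalization, the $N=4$ KdV equation of [10, 11] is (8) with

$$\begin{aligned}h&=2u+\langle W,MW\rangle,& S&=W_{xx}+uMW-\tfrac12[MW,W_x]+M(\nu\mu)_0,\\ \kappa&=-\nu_x+(MW)\nu,& \rho&=\mu_x+\mu(MW).\end{aligned}\tag{9}$$

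Here $M$ is a constant symmetric traceless operator on $sl_2(\mathbb C)$, so there are five complex parameters. Let $\sigma_j$ be the Pauli matrices and $E_\pm=(\sigma_1\pm i\sigma_2)/2$.

### 3.1 Necessity

Linearizing about $u=-2/x^2$, $W=\nu=\mu=0$ gives

$$\delta W_t=\partial\left(\delta W_{xx}-2x^{-2}(M+2)\,\delta W\right).$$

An eigenvalue $a$ of $M$ gives $p(s)=(s-2)(s^2-s-2a-4)$. By the Lemma, $a+2\in\{0,3,6,10,\dots\}$.

Suppose that $(M-a)Y_1=Y_0\ne0$ and $(M-a)Y_0=0$. Then $x^s\left((s-\frac12)Y_1+Y_0\log x\right)$, with $s^2-s=2a+4$, is a branched solution. So $M$ is diagonalizable. As it is traceless, its eigenvalues are $4,-2,-2$ or $1,1,-2$.

In the second case a constant conjugation gives $M\sigma_3=\sigma_3$ and $ME_\pm=-\frac12E_\pm+\frac32E_\mp$. Take

$$u=-\frac1{x^2},\qquad W=\frac{\sigma_3}{x}+\varepsilon\left(E_--\tfrac32E_+\log x\right),\qquad\nu=\mu=0.$$

Then $h=-x^{-2}$ and $hW+S=-\varepsilon x^{-2}E_-$, and the right sides of (8) vanish. This solution is branched, so only $4,-2,-2$ remains.

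### 3.2 Sufficiency

Now $M=6\sigma\langle\sigma,\cdot\rangle-2$ with $\sigma^2=1$, and we may take $\sigma=\sigma_3$. The shift of $W$ used below is the one that gives the first Hamiltonian structure in [10, 11]. A superfield Lax pair in $sl(2|2)$ appears in [13].

For any $G$, choose $\ell$ with $2\ell_x=\mu\kappa-\rho\nu$ and consider

$$f_{xx}=(W^2-u)f+\mu y,\qquad y_x=\nu f+Wy,\tag{10}$$

$$\begin{aligned}f_t&=hf_x+(\ell-\tfrac12h_x)f+\rho y,\\ y_t&=\kappa f_x+(h\nu+W\kappa-\kappa_x)f+(hW+S+\ell)y.\end{aligned}\tag{11}$$

In $y_{xt}=y_{tx}$, the coefficients of $y$ and $f$ give the equations (8) for $W$ and $\nu$. In $f_{xxt}=f_{txx}$ they give those for $\mu$ and $u$. The coefficients of $f_x$ agree identically. So (8) is the compatibility condition of (10)–(11).

Replacing $W$ by $W+\lambda\sigma$ changes $\mathcal H$ into $\mathcal H+\lambda\mathcal H_0$. In the order $W,u,\nu,\mu$,

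$$\mathcal H_0G=\big(h_x\sigma+[S,\sigma],\ 2\langle\sigma,S_x\rangle,\ 2\sigma\kappa_x,\ 2\rho_x\sigma\big).$$

Write $W=w\sigma+Y$ with $Y=bE_++\bar bE_-$, and let $\perp$ denote the off-diagonal part. Put

$$G_1=(4,0,0,0),\qquad G_2=(-4w,\ -2(u+Y_x)\sigma,\ -2\sigma\nu,\ -2\mu\sigma),$$

and let $G_3$ be (9). Then $\mathcal H_0G_1=0$ and $\mathcal HG_1=-\mathcal H_0G_2=4(W,u,\nu,\mu)_x$. Using $Y\sigma=-\sigma Y$, the components of $\mathcal HG_2$ are

$$\begin{aligned}
&-(2u+4w^2-2Y^2)_x\,\sigma-2(Y_{xx}-2uY)\sigma-8wY_x-4w_xY+4(\nu\mu)^\perp\sigma,\\
&-2\,\partial\big(w_{xx}+4uw-2\mu\sigma\nu+\langle\sigma,[Y,Y_x]\rangle\big),\\
&\phantom{-}2\sigma\,\partial\big(\nu_x-(4w\sigma-2Y)\nu\big),\\
&-2\,\partial\big(\mu_x+\mu(4w\sigma-2Y)\big)\sigma .
\end{aligned}$$

On the other hand, $MW=4w\sigma-2Y$, and (9) gives

$$S=(w_{xx}+4uw-2\mu\sigma\nu)\sigma+[Y,Y_x]+Y_{xx}-2uY+(4wY_x+2w_xY)\sigma-2(\nu\mu)^\perp.$$

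Comparing, we find $\mathcal HG_2=-\mathcal H_0G_3$. Therefore

$$(\mathcal H+\lambda\mathcal H_0)(\lambda^2G_1+\lambda G_2+G_3)=\mathcal HG_3 .$$

So for every solution of (8)–(9), the system (10)–(11), with $W+\lambda\sigma$ and $G=\lambda^2G_1+\lambda G_2+G_3$, is compatible for all $\lambda$.

Label the two entries of $y,\nu,\mu$ by $\pm$ and put $f_1=f_x-(\lambda+w)f$. For the vector $(f,y_+,f_1,y_-)$, equation (10) has the matrix $\lambda(2\Pi-1)+Q$, where

$$Q=\left(\begin{array}{cc|cc}w&0&1&0\\ \nu_+&w&0&b\\ \hline b\bar b-u-w_x&\mu_+&-w&\mu_-\\ \nu_-&\bar b&0&-w\end{array}\right).$$

In $G$ we have $h=4\lambda^2+O(\lambda)$, while $S,\kappa,\rho,\ell$ have degree at most one in $\lambda$. Hence (11) gives

$$f_t=4\lambda^3f+O(\lambda^2),\qquad y_t=4\lambda^3\sigma y+O(\lambda^2),\qquad f_{1t}=-4\lambda^3f_1+O(\lambda^2).$$

Adding the scalars $\lambda$ and $4\lambda^3$ to the two matrices, and renaming $2\lambda$ as $\lambda$, we reach the form (3).

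Let $\varphi,n,m$ be the integrals from $0$ to $x$ of $w,\nu_+,\mu_-$. Then

$$g_1=e^{\varphi}\begin{pmatrix}1&0\\n&1\end{pmatrix},\qquad g_2=e^{-\varphi}\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad q=e^{-2\varphi}\begin{pmatrix}1&m\\-n&b-nm\end{pmatrix}.$$

By the Proposition, $e^{\pm2\varphi}$, $m$, $n$ and $b$ are meromorphic on $\mathbb C\times\Delta$. So are $w$, $\nu_+$, $\mu_-$ and $Q_{21}=g_2rg_1^{-1}$, and $Q_{21}$ gives the remaining fields. This proves part 4.

For $W=\nu=\mu=0$ the system is the KdV equation $u_t=u_{xxx}+6uu_x$, and $qr=\mathrm{diag}(-u,0)$. Thus *every $\Lambda$-valued local solution of KdV extends meromorphically, together with $\int_0^xu\,dx$.*

## 4 Application to $N=1$ susy-KdV

With $\Phi=\xi+\theta u$, equation (1) reads

$$\xi_t=\xi_{xxx}+(6-c)u\xi_x+c\,u_x\xi,\qquad u_t=u_{xxx}+6uu_x-c\,\xi\xi_{xx}.\tag{12}$$

### 4.1 Necessity

About $u=-2/x^2$, the equation for $\xi$ has $p(s)=(s+2)(s^2-5s+2c)$. By the Lemma the roots are $-2$, $n$ and $5-n$ for an integer $n\le2$, and $c=n(5-n)/2$. The values $n=0$ and $n=2$ give $c=0$ and $c=3$. We exclude the others.

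**(i) $n=1$ or $n=-2$.** The Lemma applies directly.

**(ii) $n\le-4$.** Put $y=x-6t/c$, $u=-1/c-2/y^2$ and $\xi=\varepsilon e^tf(y)$. Then (12) reduces to $\mathcal Lf=f-f'$, with $\mathcal L$ as in the Lemma.

If all solutions $f$ were meromorphic, their leading exponents would be the three roots of $p$. One solution would then be $\sum_{s\ge n}f_sy^s$ with $f_n=1$ and

$$p(s)f_s=(2-s)f_{s-2}+f_{s-3}.$$

Since $p>0$ on $(n,-2)$, we get $f_{n+1}=0$ and $f_s>0$ for $n+2\le s\le-3$. At $s=-2$ the relation becomes $0=4f_{-4}+f_{-5}$, whose right side is positive. This is a contradiction.

**(iii) $n=-1$ or $n=-3$.** Let

$$f=x^{-2}+\frac{x}{p(1)}+\frac{x^4}{p(1)p(4)}+\cdots$$

be the Frobenius solution of $\mathcal Lf=f$. With odd generators $\varepsilon_1,\varepsilon_2$, put

$$\xi=\varepsilon_1x^n+\varepsilon_2e^tf,\qquad u=-2x^{-2}+c\,\varepsilon_1\varepsilon_2e^td(x).$$

This solves (12) whenever $d=(d''-12x^{-2}d-z)'$, where $z=x^nf'-nx^{n-1}f$. If $d$ were meromorphic, its Laurent coefficients would satisfy

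$$d_{s-3}=(s-2)\big[(s-4)(s+3)d_s-z_{s-2}\big].\tag{13}$$

In the class $s\equiv n-1 \pmod 3$, this forces $d_s=0$ for $s<n-1$.

- For $n=-1$ we have $z=-x^{-4}-\frac1{15}x^{-1}+\frac1{360}x^2+\cdots$. Then $s=-2$ and $s=1$ give $d_{-2}=\frac16$ and $d_1=\frac7{360}$, while $s=4$ gives $d_1=-\frac1{180}$.
- For $n=-3$ we have $z=x^{-6}-\frac1{21}x^{-3}+\cdots$. Then $s=-4$ and $s=-1$ give $d_{-4}=\frac18$ and $d_{-1}=\frac1{112}$, while $s=2$ gives $d_{-1}=0$.

Both cases are contradictory.

### 4.2 Sufficiency

For $c=3$, system (12) is the reduction $W=0$, $\nu=(\xi,0)^T$, $\mu=(-\xi,0)$ of (8)–(9), so section 3.2 applies.

For $c=0$, the superfield $U=D\Phi=u+\theta\xi_x$ solves KdV. Hence $U$ and $\int_0^xU\,dx$ extend meromorphically, and so do $u$ and $\xi$. This proves part 1.

## 5 Application to $N=2$ susy-KdV

We use $\Gamma^2=\partial^2$, $D\Gamma=-\partial D$, $\bar D\Gamma=\partial\bar D$ and, for even $A$ and $B$,

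$$\Gamma(AB)=(\Gamma A)B+A\,\Gamma B+2(DA\,\bar DB-\bar DA\,DB).\tag{14}$$

In the real basis, $D_1=D+\bar D$, $D_2=i(D-\bar D)$, $D_j=\partial_{\theta_j}+\theta_j\partial$ and $\Gamma=iD_1D_2$.

### 5.1 Necessity

The substitution $V=-i\theta_2\Phi(x,t,\theta_1)$ reduces (2) to (1). So $c=0$ or $c=3$.

Set the odd components to zero, and let $w$ and $u$ be the lowest components of $V$ and $\Gamma V$. With $A=c+\alpha-1$ and $B=5-c+\alpha$,

$$\begin{aligned}w_t&=w_{xxx}+Awu_x+Buw_x+\beta w^2w_x,\\ u_t&=\partial\big[u_{xx}+3u^2+Aww_{xx}+(B-3)w_x^2+\beta w^2u\big].\end{aligned}\tag{15}$$

It follows that $v=u-w_x$ satisfies

$$v_t=\partial\big[v_{xx}-Awv_x+(6-B)w_xv+\beta w^2v+3v^2\big].$$

We apply the Lemma to two kinds of stationary solution. About $w=0$, $u=-2/x^2$, the perturbation of $w$ has

$$p_0(s)=s(s-1)(s-2)-2Bs+4A.$$

About $v=0$, $w=w_0/x$, where

$$\beta w_0^2-(2A+B)w_0+6=0,\tag{16}$$

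the perturbation of $v$ has $p(s)=(s-2)p_1(s)$. With $k=Aw_0$,

$$p_1(s)=s^2-(1+k)s+2(A+B-3)w_0-6.\tag{17}$$

In particular $k$ is an integer. When $\beta\neq0$, a prime refers to the second root of (16).

**(i) $c=3$, $A\ne0$.** Here $B=A$ and $p_0=(s-2)(s^2-s-2A)$, so $A\in\{3,6,10,15,\dots\}$.

Perturbing $w$ within the sector $v=0$ gives $p(s)=(s-2)(s+2)(s+k-3)$, so $k\ne1,2$. If $\beta=0$ then $k=2$; hence $\beta\ne0$. By (16), $1/k+1/k'=1/2$, which leaves $\{k,k'\}=\{3,6\}$ or $\{4,4\}$.

The constant term of (17) is an integer, so $A$ divides $6k$ and $6k'$. In both cases $A=3$ or $A=6$.

For $k=4$, $p_1$ is $s^2-5s+2$ or $(s-2)(s-3)$, and the Lemma excludes both. For $\{3,6\}$ we get $\beta=6/(w_0w_0')=A^2/3$. Thus $(\alpha,\beta)=(1,3)$ or $(4,12)$.

**(ii) $c=3$, $A=0$.** Suppose $\beta\ne0$. The roots of (16) are $\pm w_0$, and by (17) both numbers $6(1\pm w_0)$ have the form $s(s-1)$ with $s$ an integer. Their sum is $12$ and $w_0\ne0$, so $w_0=\pm1$. Thus $(\alpha,\beta)=(-2,-6)$.

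If $\beta=0$, take an even $\varepsilon$ with $\varepsilon^2\ne0=\varepsilon^3$. Then

$$w=\varepsilon x^2,\qquad u=-2x^{-2}+\tfrac{12}{7}\varepsilon^2x^4\log x$$

is a branched solution of (15).

**(iii) $c=0$.** Here $B=A+6$ and $p_0(2)=-24$. The roots of $p_0$, each decreased by $2$, are therefore integers with product $24$ and sum $-3$. The only such triples are $\{3,-2,-4\}$ and $\{4,-1,-6\}$, which give $A=0$ and $A=6$.

Let $A=0$ and $\beta\ne0$. By (16), $6(1-w_0)\cdot6(1-w_0')=36$. By (17), each factor has the form $s(s-1)$. Both factors must then equal $6$, which gives the impossible value $w_0=0$. So $A=0$ forces $(\alpha,\beta)=(1,0)$.

Let $A=6$. If $\beta=0$ then $k=3/2$, which is not an integer. Otherwise $1/k+1/k'=2/3$, so $\{k,k'\}$ is $\{3,3\}$, $\{2,6\}$ or $\{1,-3\}$. The discriminant of $p_1$ is $k^2-18k+25$. For $k=3,2,1$ it equals $-20,-7,8$, and none of these is a square.

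Only the four equations of the Theorem remain.

### 5.2 Sufficiency

**(i) $(c,\alpha,\beta)=(0,1,0)$.** This is the equation $V_t=V_{xxx}+6V_x\Gamma V$ of [14]. By (14), both superfields $\Gamma V\pm V_x$ solve KdV. Their integrals in $x$ extend meromorphically, and hence so does $V$.

**(ii) $(c,\alpha,\beta)=(3,a,3a)$ with $a=4$ or $a=-2$.** These are the equations of [15]. For any $a$, the superfields $w=V$, $\nu=2DV$, $\mu=2\bar DV$ and $u=\Gamma V$ satisfy

$$\begin{aligned}
w_t&=\partial\big[w_{xx}+(a+2)uw+aw^3+\tfrac{a-1}2\nu\mu\big],\\
\nu_t&=\partial\big[\nu_{xx}+3(u+aw^2)\nu-(a+2)w\nu_x-(a-1)w_x\nu\big],\\
\mu_t&=\partial\big[\mu_{xx}+3(u+aw^2)\mu+(a+2)w\mu_x+(a-1)w_x\mu\big],\\
u_t&=\partial\big[u_{xx}+3u^2+(a+2)ww_{xx}+(a-1)w_x^2+3aw^2u+\tfrac32(\nu\mu_x-\nu_x\mu)+3aw\nu\mu\big].
\end{aligned}$$

The same system results from (8)–(9) when $M\sigma_3=a\sigma_3$, $W=w\sigma_3$ and the second entries of $\nu$ and $\mu$ vanish. These reductions were found in [10, 11]. Taking $M=6\sigma\langle\sigma,\cdot\rangle-2$ with $\sigma=\sigma_3$ gives $a=4$, and with $\sigma=\sigma_1$ gives $a=-2$. Section 3.2 applies to both.

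**(iii) $(c,\alpha,\beta)=(3,1,3)$.** The equation is

$$V_t=V_{xxx}+3(V\,\Gamma V)_x+3V^2V_x.\tag{18}$$

We use a local form of Popowicz's Lax operator [16]. A $3\times3$ Lax pair for the bosonic limit was given in [17].

Let $D\psi_+=\bar D\psi_-=0$, and put $\psi=\psi_++\psi_-$ and $\chi=\psi_+-\psi_-$. Then

$$D\chi=-D\psi,\qquad\bar D\chi=\bar D\psi,\qquad\Gamma\psi=\chi_x,\qquad\Gamma\chi=\psi_x.$$

The linear problem is $\mathcal R=0$, where $\mathcal R=\chi_x-\lambda\chi+V\psi$, together with

$$\begin{aligned}\partial_t\psi_+&=\partial^3\psi_++3D\big(V^2\bar D\psi+\bar D(V\psi_x)\big),\\ \partial_t\psi_-&=\partial^3\psi_-+3\bar D\big(V^2D\psi-D(V\psi_x)\big).\end{aligned}\tag{19}$$

These flows preserve the constraints on $\psi_\pm$.

Define the operators $\mathcal E^\pm_h=D\circ h\circ\bar D\pm\bar D\circ h\circ D$. They satisfy $\mathcal E_h^+\chi=\mathcal E_h^-\psi$ and

$$V\circ\Gamma\circ V=V(\Gamma V)+\mathcal E^-_{V^2},\qquad[\mathcal E^+_{V^2},V]=V^2V_x.$$

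Equations (19) say that $\psi_t=P\psi$ and $\chi_t=P'\chi$, with

$$P=\partial^3+3\Gamma\circ V\partial+3\mathcal E^+_{V^2},\qquad P'=\partial^3+3\partial\circ V\Gamma+3\mathcal E^+_{V^2}.$$

The identities above give

$$\begin{aligned}[\partial,P']\chi&=3(V_x\psi_x)_x+3\mathcal E^-_{(V^2)_x}\psi,\\ (VP-P'\circ V)\psi&=-[\partial,P']\chi-\big(V_{xxx}+3(V\,\Gamma V)_x+3V^2V_x\big)\psi.\end{aligned}$$

Since $\mathcal R_t-P'\mathcal R=[\partial,P']\chi+(VP-P'\circ V)\psi+V_t\psi$, equation (18) implies $\mathcal R_t=P'\mathcal R$.

Put $\Theta=(\psi,\chi,D\psi,\bar D\psi)^T$ and $\zeta=\psi_x-\lambda\psi+V\chi$. The relations $\mathcal R=D\mathcal R=\bar D\mathcal R=\Gamma\mathcal R=0$ are equivalent to a first order system for $(\Theta,\zeta)$ with matrix $\lambda\Pi+Q$, where

$$Q=\left(\begin{array}{cccc|c}0&-V&0&0&1\\-V&0&0&0&0\\DV&0&V&0&0\\-\bar DV&0&0&-V&0\\ \hline-\Gamma V&V_x&2\bar DV&-2DV&0\end{array}\right).$$

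These relations and their $x$-derivatives express all derivatives of $\psi_\pm$ through $(\Theta,\zeta)$, and they impose no relation on those five quantities. Since $\mathcal R_t=P'\mathcal R$, the flow (19) preserves them. It therefore defines a matrix $T$, polynomial in $\lambda$, which satisfies the zero curvature condition.

To find the degree of $T$, note that (19) has the form $\Theta_t=\mathcal P\Theta$. Here $\mathcal P$ is $\partial^3$ plus a $\lambda$-independent matrix operator of order at most two. Hence $\Theta_t=\lambda^3\Theta+O(\lambda^2)$. Differentiating $(\partial-\lambda-Q_{11})\Theta=Q_{12}\zeta$ in $t$ gives

$$Q_{12}\,\zeta_t=\mathcal P(Q_{12}\zeta)+\big([\partial-Q_{11},\mathcal P]-\partial_tQ_{11}\big)\Theta.$$

As $\zeta_x=Q_{21}\Theta$, the right side contains at most two derivatives of $\Theta$. So $\zeta_t=O(\lambda^2)$, and $T$ has the form (3).

Finally let $\varphi=\int_0^xV\,dx$. We have $g_2=1$, and $g_1$ is block lower triangular with upper left block $e^{-\varphi\sigma_1}$. The first two entries of $q$ are therefore $\cosh\varphi$ and $\sinh\varphi$. By the Proposition, $e^\varphi$ extends meromorphically, and so does $V=(e^\varphi)_x/e^\varphi$. This proves part 2.

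## 6 Application to $N=3$ susy-KdV

Let $J$ be an odd superfield, $D_j=\partial_{\theta_j}+\theta_j\partial$ for $j=1,2,3$, and $\Gamma_3=D_1D_2D_3$. In our normalization, the $SO(3)$-invariant Hamiltonian family of [9] is

$$\begin{aligned}J_t&=-\tfrac12\Gamma_3h+hJ_x+\tfrac12h_xJ+\tfrac12(D_jh)(D_jJ),\\ h&=2\Gamma_3J-a\big((D_jJ)(D_jJ)-2JJ_x\big),\end{aligned}\tag{20}$$

with summation over $j$. As observed in [9], it has an $N=2$ reduction. Indeed, $J=i\theta_3V$ gives $h=2\Gamma V+aV^2$ and

$$V_t=\tfrac12\Gamma h_x+(hV)_x+Dh\,\bar DV+\bar Dh\,DV.$$

This is (2) with parameters $(3,a,3a)$. By part 2, only $a=-2,1,4$ need be considered.

The flow preserves the $SO(3)$-invariant superfields $J=\eta+\vartheta u$, where $\vartheta=\theta_3\theta_2\theta_1$. Take $\eta=\varepsilon f$ with $\varepsilon$ odd. Then

$$(D_jJ)(D_jJ)=6\vartheta u\eta_x,\qquad JJ_x=\vartheta(u\eta_x-u_x\eta).$$

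So (20) reduces to the KdV equation for $u$ together with

$$f_t=f_{xxx}+(1+a)(2uf_x+u_xf).$$

For $u=-2/x^2$ this has $p(s)=(s-1)(s^2-2s-4-4a)$. If $a=-2$ or $a=4$, two roots are not integers. If $a=1$, the roots are $-2,1,4$. The Lemma excludes all three cases, which proves part 3.

## 7 Conclusion

We have determined which equations in the $N=1,2,3,4$ KdV families above have only globally meromorphic solutions. For $N=1$ and $N=2$ the lists agree with those of the formal test, and the cases with negative resonances add nothing to them. The failure of the test on one branch of the $a=-2$ equation, reported in [8], does not correspond to any branching of solutions. For $N=4$ the property holds exactly when the condition obtained from conservation laws in [10, 11] is satisfied.

As in [18], it follows that for the equations on our list every local solution of a travelling wave or scaling reduction is meromorphic in the whole plane.

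Part 3 concerns only the Hamiltonian family (20). We have not decided the property for the modified $N=3$ equation proposed in [9], or for the $N=3$ equation with broken $SO(3)$ symmetry studied in [19].
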